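\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of regularity for nonlocal Hamilton--Jacobi equations]
{A Short Proof of Regularity for Nonlocal Hamilton--Jacobi Equations with Superlinear Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

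\begin{abstract}
Ciomaga, L\^e, Ley and Topp recently proved that bounded viscosity solutions of
Hamilton--Jacobi equations with a superlinear Hamiltonian and $x$-dependent L\'evy
measures are H\"older continuous, and that they are Lipschitz continuous if the measures
are weakly elliptic. We give a short, self-contained proof of both theorems. We double
the variables in a quotient rather than in a difference. The nonlocal operator then stays
linear, and a single inequality results, valid for a whole class of concave moduli. Each
theorem follows from one choice of the modulus. The proof needs no uniform decay of the
tails of the measures, and it gives a logarithmic modulus for operators of order one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the modulus of continuity of bounded viscosity solutions of
\begin{equation}\label{eq:HJ}
\lambda u-\I u(x)+H(x,Du)=0\qquad\text{in }\R^N.
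\end{equation}
Here $\lambda\ge0$, the continuous Hamiltonian $H$ grows like $|p|^m$ for some $m>1$, and
\[
\I u(x)=\int_{\R^N}\bigl(u(x+z)-u(x)-\1_B(z)\,Du(x)\cdot z\bigr)\,\nu_x(dz),
\]
where the L\'evy measures $\nu_x$ depend on $x$ and may be degenerate. The model to keep
in mind is $H(x,p)=b(x)|p|^m-f(x)$, with $b,f$ bounded and Lipschitz and $\inf b>0$.
We write $\sigma\in(0,2)$ for the order of $\I$. Either $\I$ or $H$ can be the source of
regularity, and we recall the two theories in turn.

\subsection*{Regularity from the nonlocal operator}
The method of Ishii and Lions~\cite{IL90} turns the strict concavity of a test function
into a continuity estimate. Barles, Chasseigne and Imbert~\cite{BCI11} used it to obtain
H\"older estimates for measures that have enough mass in narrow cones. Lipschitz
estimates followed in~\cite{BCCI12} for $\sigma>1$ and in~\cite{CGT22} for $\sigma=1$.
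In these works the growth of $H$ is restricted in terms of $\sigma$.

\subsection*{Regularity from the Hamiltonian}
If $m$ exceeds the order of the diffusion, coercivity alone makes subsolutions H\"older
continuous. See~\cite{CDLP10} for local equations and~\cite{BKLT15} for nonlocal ones,
where the exponent is $(m-\sigma)/(m-1)$ when $\sigma>1$. For solutions one can also use
the weak Bernstein method~\cite{Barles91}. Combining it with the exponential change of
unknown of~\cite{BS01}, Barles, Ley and Topp~\cite{BLT17} proved Lipschitz estimates for
all $m>1$ when $\I$ has L\'evy--It\^o form.

Ciomaga, L\^e, Ley and Topp~\cite{CLLT} treated general measures $\nu_x$ that are Lipschitz
in $x$ in a weighted total variation sense. For every $m>1$ they proved H\"older
continuity, with exponent $(m-\sigma+1)/m$ when $\sigma>1$, and Lipschitz continuity under
a cone condition. Their proof of the first result makes the exponential change of unknown
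and estimates the resulting nonlinear integral operator region by region. It is run twice,
because a preliminary H\"older estimate is used to remove the localization. Their proof of
the second result relies on the first, and on estimates from~\cite{BCCI12}
and~\cite{CGT22} that involve different test functions for $\sigma>1$ and $\sigma=1$.

\subsection*{Our contribution}
We derive both theorems of~\cite{CLLT} from one inequality, Proposition~\ref{prop:key},
using only the definition of viscosity solution. Let $w=u-\inf u+1$, let $\omega$ be a
concave modulus, and consider a maximum point $(\bar x,\bar y)$ of
\[
\frac{w(x)}{w(y)\,\bigl(1+L\,\omega(|x-y|)\bigr)} .
\]
Three observations keep the argument short.
\begin{itemize}
\item With $\mu=w(\bar y)/w(\bar x)$, the increments of $\mu w$ at $\bar x$ and of $w$ at
$\bar y$ satisfy the same three inequalities as in an additive doubling of variables. The
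nonlocal terms are therefore handled by one pointwise inequality between real numbers.
\item If the maximum exceeds $1$, then $1-\mu$ is at least of order $L|\bar x-\bar y|$,
and it is also bounded below independently of the localization. The coercive term, which
carries the factor $1-\mu$, absorbs the $x$-dependence of $H$ and all localization errors.
No preliminary continuity estimate is needed.
\item The resulting inequality~\eqref{eq:key} contains the gain from coercivity and the
gain from ellipticity side by side. The first gives the H\"older theorem and the second
gives the Lipschitz theorem.
\end{itemize}

Several ingredients are borrowed. Maximizing the quotient amounts to doubling the
variables for $\log w$, so the source of coercivity, including the choice of $\mu$, is
that of~\cite{BS01,BLT17,CLLT}. The difference is that we never write an equation for
$\log w$. Multiplying a subsolution by $\mu<1$ is a classical device in comparison
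proofs; see for instance~\cite[Section~2]{AT15} and~\cite[Section~2]{BLT17}. Our pointwise
inequality condenses the splitting of two measures into a common part and a remainder,
used in~\cite{BCI11,BCCI12,CLLT}. The cones and the moduli of the type $s-s^{1+\alpha}$
come from~\cite{IL90,BCI11,BCCI12}. Localization by a small bump is already
in~\cite{CEL84}.

\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the hypotheses and the statements. In
Section~\ref{sec:holder} we prove the main inequality and deduce the H\"older estimate.
The Lipschitz estimate is deduced in Section~\ref{sec:lip}.

\section{Assumptions and main results}\label{sec:results}

\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$. We set $\hat a=a/|a|$ for
$a\ne0$, $s^\pm=\max(\pm s,0)$ for $s\in\R$, and $\osc(u)=\sup u-\inf u$. For a Borel set
$E$, let
\[
\I[E](x,u,p)=\int_E\bigl(u(x+z)-u(x)-\1_B(z)\,p\cdot z\bigr)\,\nu_x(dz),
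\qquad \I[E](x,\phi)=\I[E](x,\phi,D\phi(x)).
\]
For $\delta\in(0,1)$ we put
\[
\zeta_\sigma(\delta)=
\begin{cases}
1,&0<\sigma<1,\\
1+|\log\delta|,&\sigma=1,\\
\delta^{1-\sigma},&1<\sigma<2.
\end{cases}
\]
This function is smooth and nonincreasing, and
$\zeta_\sigma(\delta)\ge\max(1,\delta^{1-\sigma})$.

\subsection{Assumptions}
We keep the labels of~\cite{CLLT}.

\smallskip\noindent\textbf{The L\'evy measures.}
There are $C_\nu>0$ and $\sigma\in(0,2)$ such that the following hold for all
$x,y\in\R^N$ and $\delta\in(0,1)$.
\begin{itemize}
\item[(L1)] $\displaystyle\int_{\R^N}\min(1,|z|^2)\,\nu_x(dz)\le C_\nu$.
\item[(L3)] The total variation measure $|\nu_x-\nu_y|$ satisfies
\[
\begin{aligned}
\text{(i)}\quad&\int_{B_\delta}|z|^2\,|\nu_x-\nu_y|(dz)\le C_\nu|x-y|\,\delta^{2-\sigma},\\
\text{(ii)}\quad&\int_{B\setminus B_\delta}|z|\,|\nu_x-\nu_y|(dz)\le C_\nu|x-y|\,\zeta_\sigma(\delta),\\
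\text{(iii)}\quad&\int_{B_\delta^c}|\nu_x-\nu_y|(dz)\le C_\nu|x-y|\,\delta^{-\sigma}.
\end{aligned}
\]
\end{itemize}
The next condition is needed only in Theorem~\ref{thm:lip}.
\begin{itemize}
\item[(L4)] There are $c_\nu>0$ and $\widehat\eta\in(0,1)$ such that, for all $x\in\R^N$,
$a\neq0$, $\delta\in(0,1)$ and $\eta\in(0,\widehat\eta)$,
\[
\int_{\mathcal C^\eta_\delta(a)}|z|^2\,\nu_x(dz)\ge c_\nu\,\eta^{\frac{N-1}2}\delta^{2-\sigma},
\qquad
\mathcal C^\eta_\delta(a)=\{z\in B_\delta:\ |\hat a\cdot z|\ge(1-\eta)|z|\}.
\]
\end{itemize}

\noindent\textbf{The Hamiltonian.}
The function $H$ is continuous on $\R^N\times\R^N$. There are $m>1$, positive constants
$C_H,b_m,b_0,r_0$, and a function $\zeta_H\ge0$ with $\zeta_H(s)\to\zeta_H(0)=0$ as
$s\to0$, such that the following hold for all $x,y,p,q\in\R^N$.
\begin{itemize}
\item[(H1)] If $|q|\le1$, then
\[
H(y,p+q)-H(x,p)\le C_H|x-y|(1+|p|^m)+\zeta_H(|q|)(1+|p|^{m-1}).
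\]
\item[(H2)] If $|p|\ge r_0$ and $\mu\in(0,1]$, then
\[
\mu H(x,\mu^{-1}p)-H(x,p)\ge(1-\mu)(b_m|p|^m-b_0).
\]
\end{itemize}
By the \emph{data} we mean $N$, $H$ and the parameters in these assumptions, but not
$\lambda$. The letters $C$ and $c$ denote positive constants that depend only on the data
and on $\osc(u)$.

\subsection{Main results}
We use the same notion of solution as~\cite{CLLT}.

\begin{definition}\label{def:visc}
A bounded continuous function $u$ is a \emph{viscosity solution} of~\eqref{eq:HJ} if the
following holds for all $\delta\in(0,1)$, $x\in\R^N$ and
$\phi\in C^2(B_\delta(x))\cap L^\infty(\R^N)$. The quantity
\[
\lambda u(x)-\I[B_\delta](x,\phi)-\I[B_\delta^c](x,u,D\phi(x))+H(x,D\phi(x))
\]
is nonpositive if $u-\phi$ has a maximum over $B_\delta(x)$ at $x$, and nonnegative if
$u-\phi$ has a minimum over $B_\delta(x)$ at $x$.
\end{definition}

\begin{theorem}[H\"older regularity]\label{thm:holder}
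Let $\lambda\ge0$, assume {\rm(L1), (L3), (H1), (H2)}, and let $u\in C_b(\R^N)$ be a
viscosity solution of~\eqref{eq:HJ}. There is a constant $C$, depending only on the data
and $\osc(u)$, such that
\begin{equation}\label{eq:modulus}
|u(x)-u(y)|\le C\int_0^{\min(|x-y|,1)}\zeta_\sigma(r)^{1/m}\,dr
\qquad\text{for all }x,y\in\R^N.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] for $\sigma<1$, $u$ is Lipschitz continuous;
\item[(ii)] for $\sigma=1$, $u$ has modulus $Cs(1+|\log s|)^{1/m}$ for $s\le1$, and so is
H\"older continuous with every exponent $\theta\in(0,1)$;
\item[(iii)] for $\sigma>1$, $u$ is H\"older continuous with exponent
$\theta=(m-\sigma+1)/m$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lipschitz regularity]\label{thm:lip}
If {\rm(L4)} also holds, then $u$ is Lipschitz continuous for every $\sigma\in(0,2)$, with
a constant that depends only on the data and $\osc(u)$.
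\end{theorem}

\begin{remark}
These statements contain Theorems~2.2 and~2.4 of~\cite{CLLT}. There, (L3)(ii) is stated
with $\delta^{1-\sigma}$ for $\sigma\ne1$ and $|\log\delta|$ for $\sigma=1$. Both are at
most $\zeta_\sigma(\delta)$, so that hypothesis implies ours. We do not use their
condition (L2), namely $\sup_x\nu_x(B_R^c)\to0$ as $R\to\infty$, nor their condition (H0),
namely $\sup_x|H(x,0)|<\infty$. Apart from the parameters in (H1)--(H2), $H$ enters our
constants only through a bound for $|H|$ on one compact set, in~\eqref{eq:K}. Under (H0),
such a bound follows from (H1). We do not address the question, raised in~\cite{CLLT},
whether the exponent in (iii) is optimal.
\end{remark}

\section{Proof of H\"older regularity -- Theorem~\ref{thm:holder}}\label{sec:holder}

Call $\omega:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous and concave,
vanishes at $0$, is constant on $[1,\infty)$, and is $C^2$ with $\omega'\ge1$ on $(0,1)$.
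Then
\begin{equation}\label{eq:omega}
\omega(s)\ge\min(s,1)\quad(s\ge0),\qquad\omega(s)\ge s\,\omega'(s)\quad(0<s<1).
\end{equation}
For $0<|a|<1$ and $z\in\R^N$, define
\[
G_a(z)=\omega(|a+z|)-\omega(|a|)-\1_B(z)\,\omega'(|a|)\,\hat a\cdot z,
\qquad g_a(z)=\max\{G_a(z),G_a(-z)\}.
\]

\begin{prop}\label{prop:key}
Let $u$ be as in Theorem~\ref{thm:holder}, and put $M=\osc(u)+2$. There are $L_0\ge2M$ and
$C_0>0$, depending only on the data and $\osc(u)$, with the following property. If
$\omega$ is admissible and $L\ge L_0$, then either
\begin{equation}\label{eq:good}
|u(x)-u(y)|\le ML\,\omega(|x-y|)\qquad\text{for all }x,y\in\R^N,
\end{equation}
or there are $\bar x,a\in\R^N$ such that $t=|a|$ satisfies $0<t<M/L$ and
\begin{equation}\label{eq:key}
t\,\omega'(t)\bigl(L\,\omega'(t)\bigr)^m+\int_{\R^N}g_a^-(z)\,\nu_{\bar x}(dz)
\le C_0\,t\,\omega'(t)\,\zeta_\sigma(t).
\end{equation}
\end{prop}

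\begin{proof}
Fix $\chi\in C^2_c(B)$ with $0\le\chi\le1$ and $\chi(0)=1$. By Taylor's formula and (L1),
\begin{equation}\label{eq:chi}
\bigl|\I[E]\bigl(x,\chi(\cdot-x_0)\bigr)\bigr|\le C_1
\qquad\text{for all }x,x_0\in\R^N\text{ and all Borel sets }E,
\end{equation}
where $C_1$ depends only on $N$ and $C_\nu$. The function $u+M\chi$ exceeds $\sup u$ at the
origin, so it has a global maximum at some $x_*\in B$. Testing there with $-M\chi$ gives
$\lambda u(x_*)+H(x_*,-MD\chi(x_*))\le\I[\R^N](x_*,-M\chi)\le C_1M$. Hence
\begin{equation}\label{eq:K}
\lambda\inf u\le K:=C_1M+\max\bigl\{|H(x,p)|:\ |x|\le1,\ |p|\le M\|D\chi\|_\infty\bigr\}.
\end{equation}

\smallskip\noindent\textbf{The maximum point.}
Let $L\ge2M$. Put $w=u-\inf u+1$, so that $1\le w\le M-1$, and
\[
W(h)=1+L\,\omega(|h|),\qquad S=\sup_{x,y\in\R^N}\frac{w(x)}{w(y)\,W(x-y)} .
\]
If $S\le1$, then $w(x)-w(y)\le w(y)L\,\omega(|x-y|)$ for all $x,y$, and~\eqref{eq:good}
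holds. Suppose that $S>1$, and let $0<\eps<\min(1,S-1)$. The denominator above is
bounded, so there are $x_0,y_0$ with $w(x_0)+\eps>S\,w(y_0)W(x_0-y_0)$. Set
\[
\psi=\eps\chi(\cdot-x_0),\qquad v=w+\psi\le M,\qquad Q(x,y)=\frac{v(x)}{w(y)\,W(x-y)} .
\]
The set $\{Q>S\}$ contains $(x_0,y_0)$. On this set $\psi(x)>0$, so $x\in B_1(x_0)$. Also
$W(x-y)<M$ there, so $|x-y|<M/L\le1/2$ by~\eqref{eq:omega}. The set is thus bounded, and
$Q$ attains its global maximum at one of its points $(\bar x,\bar y)$. We have
$\bar x\ne\bar y$, because $Q(x,x)\le1+\eps<S$. Define
\[
a=\bar x-\bar y,\quad t=|a|,\quad
\mu=\frac{w(\bar y)}{v(\bar x)},\quad
\kappa=\frac{L\,w(\bar y)}{W(a)},\quad
p=\kappa\,\omega'(t)\,\hat a,\quad q=\mu D\psi(\bar x).
\]
The maximum of $Q$ equals $1/(\mu W(a))$, so $\mu<1/(SW(a))$. Since $1\le W(a)<M$,
\begin{equation}\label{eq:mu}
1-\mu\ge1-\frac1S,\qquad
1-\mu\ge\frac{L\,\omega(t)}{W(a)}\ge\frac{L\,t\,\omega'(t)}{M},\qquad
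\frac LM\le\kappa\le LM .
\end{equation}

\smallskip\noindent\textbf{The viscosity inequalities.}
Maximality means that $\mu v(x)\,W(a)\le w(y)\,W(x-y)$ for all $x,y$. We apply this at
$(\bar x+z,\bar y+z)$, at $(\bar x+z,\bar y)$ and at $(\bar x,\bar y+z)$. Recalling that
$\mu v(\bar x)=w(\bar y)$, we get
\begin{align}
\mu v(\bar x+z)-\mu v(\bar x)&\le w(\bar y+z)-w(\bar y),\label{eq:m1}\\
\mu v(\bar x+z)-\mu v(\bar x)&\le w(\bar y)\Bigl(\frac{W(a+z)}{W(a)}-1\Bigr)
=\kappa\bigl(\omega(|a+z|)-\omega(t)\bigr),\label{eq:m2}\\
w(\bar y)-w(\bar y+z)&\le w(\bar y)\Bigl(1-\frac{W(a)}{W(a-z)}\Bigr)
\le\kappa\bigl(\omega(|a-z|)-\omega(t)\bigr).\label{eq:m3}
\end{align}
The last step uses $1-1/s\le s-1$ for $s>0$. In terms of
\[
U(z)=\mu v(\bar x+z)-\mu v(\bar x)-\1_B(z)\,p\cdot z,\qquad
V(z)=w(\bar y+z)-w(\bar y)-\1_B(z)\,p\cdot z,
\]
these three inequalities imply
\begin{equation}\label{eq:UV}
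U\le V,\qquad U\le\kappa g_a,\qquad -V\le\kappa g_a .
\end{equation}

By~\eqref{eq:m2} and~\eqref{eq:m3}, the bounded functions
\[
\phi_1=\mu^{-1}\kappa\,\omega(|\cdot-\bar y|)-\psi,\qquad
\phi_2=-\kappa\,\omega(|\bar x-\cdot|)
\]
are such that $u-\phi_1$ has a global maximum at $\bar x$ and $u-\phi_2$ has a global
minimum at $\bar y$. They are $C^2$ near these points, with
$D\phi_1(\bar x)=\mu^{-1}(p-q)$ and $D\phi_2(\bar y)=p$. By (L1) and dominated
convergence, $\I[B_\delta](\bar x,\phi_1)$ and $\I[B_\delta](\bar y,\phi_2)$ tend to $0$ as
$\delta\to0$. Moreover, since $u-v+\psi$ is constant,
\[
\mu\,\I[B_\delta^c](\bar x,u,D\phi_1(\bar x))
=\int_{B_\delta^c}U\,d\nu_{\bar x}-\mu\,\I[B_\delta^c](\bar x,\psi),
\qquad
\I[B_\delta^c](\bar y,u,p)=\int_{B_\delta^c}V\,d\nu_{\bar y}.
\]
Multiply the subsolution inequality by $\mu$, subtract the supersolution inequality, and
use~\eqref{eq:chi}. This gives
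\begin{equation}\label{eq:visc}
\mathcal H\le\mathcal N:=\limsup_{\delta\to0}
\Bigl(\int_{B_\delta^c}U\,d\nu_{\bar x}-\int_{B_\delta^c}V\,d\nu_{\bar y}\Bigr),
\end{equation}
where
\[
\mathcal H=\lambda\bigl(\mu u(\bar x)-u(\bar y)\bigr)
+\mu H\bigl(\bar x,\mu^{-1}(p-q)\bigr)-H(\bar y,p)-C_1\eps .
\]

\begin{lemma}[The Hamiltonian terms]\label{lem:H}
There is $L_0\ge2M$, depending only on the data and $\osc(u)$, such that
$\mathcal H\ge c\,L\,t\,\omega'(t)\,(L\,\omega'(t))^m$ whenever $L\ge L_0$ and $\eps$ is
small enough in terms of $S$, $\lambda$ and the data.
\end{lemma}

\begin{proof}
Let $P=p-q$. Take $L\ge2M\max(1,r_0)$ and $\eps\|D\chi\|_\infty\le1$. Then $|q|\le1$ and
$|p|\ge L\omega'(t)/M\ge2$, so
\begin{equation}\label{eq:P}
|P|\ge\frac{L\,\omega'(t)}{2M}\ge\frac L{2M}\ge\max(1,r_0).
\end{equation}
By (H2) and (H1),
\[
\mu H(\bar x,\mu^{-1}P)-H(\bar y,P+q)
\ge(1-\mu)(b_m|P|^m-b_0)-2\bigl(C_Ht+\zeta_H(|q|)\bigr)|P|^m .
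\]
By $\mu v(\bar x)=w(\bar y)$ and~\eqref{eq:K},
\[
\lambda\bigl(\mu u(\bar x)-u(\bar y)\bigr)
=-\lambda\mu\psi(\bar x)-\lambda(1-\mu)(\inf u-1)\ge-\lambda\eps-(1-\mu)K .
\]
Adding these and using~\eqref{eq:mu} and~\eqref{eq:P}, we find
\[
\frac{\mathcal H}{(1-\mu)|P|^m}\ge
b_m-\frac{2M(b_0+K+C_H)}{L}-\frac{2\zeta_H(|q|)+(\lambda+C_1)\eps}{1-1/S}.
\]
Choose $L_0$ so that the first fraction on the right is at most $b_m/4$. Since $S$ does not
depend on $\eps$ and $|q|\le\eps\|D\chi\|_\infty$, the second is at most $b_m/4$ for small
$\eps$. Thus $\mathcal H\ge\frac12b_m(1-\mu)|P|^m$, and the claim follows
from~\eqref{eq:mu} and~\eqref{eq:P}.
\end{proof}

\begin{lemma}[The nonlocal terms]\label{lem:N}
We have
$\displaystyle\ \kappa^{-1}\mathcal N\le C\,t\,\omega'(t)\,\zeta_\sigma(t)
-\int_{\R^N}g_a^-\,d\nu_{\bar x}$.
\end{lemma}

\begin{proof}
Let $k$ and $l$ be the densities of $\nu_{\bar x}$ and $\nu_{\bar y}$ with respect to their
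sum. We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
Uk-Vl\le\kappa\bigl(g_a^+\,|k-l|-g_a^-\,k\bigr).
\end{equation}
Where $g_a<0$, \eqref{eq:UV} gives $Uk\le\kappa g_ak$ and $-Vl\le0$. Where $g_a\ge0$, the
inequality $U\le V$ bounds the left side both by $U(k-l)$ and by $-V(l-k)$. We use the
first bound if $k\ge l$ and the second if $k<l$, and conclude by~\eqref{eq:UV}.

Now integrate~\eqref{eq:pointwise} over $B_\delta^c$, where both measures are finite. By
monotone convergence, it remains to show that
\begin{equation}\label{eq:loss}
\int_{\R^N}g_a^+\,d|\nu_{\bar x}-\nu_{\bar y}|\le C\,t\,\omega'(t)\,\zeta_\sigma(t).
\end{equation}
Concavity gives $\omega(s)-\omega(t)\le\omega'(t)\,(\min(s,1)-t)$ for all $s\ge0$. Hence
$g_a\le\omega'(t)$ on $B^c$. For $z\in B$,
\[
G_a(z)\le\omega'(t)\bigl(|a+z|-t-\hat a\cdot z\bigr)
\le\omega'(t)\min\Bigl(\frac{|z|^2}{2t},\,2|z|\Bigr),
\]
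because $2t|a+z|\le t^2+|a+z|^2=2t^2+2a\cdot z+|z|^2$. The same bound holds for $g_a$.
Apply (L3)(i) on $B_t$, (L3)(ii) on $B\setminus B_t$, and (L3)(iii) on
$B^c\subset B_{1/2}^c$. The integral in~\eqref{eq:loss} is then at most
$C\,t\,\omega'(t)\,(t^{1-\sigma}+\zeta_\sigma(t)+1)$, which proves~\eqref{eq:loss}.
\end{proof}

Fix $L\ge L_0$ and $\eps$ as in Lemma~\ref{lem:H}. Dividing~\eqref{eq:visc} by
$\kappa\le LM$ and inserting the two lemmas, we obtain~\eqref{eq:key}. This proves
Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\omega(s)=\int_0^{\min(s,1)}\zeta_\sigma(r)^{1/m}\,dr$. The integral converges because
$\sigma-1<m$, and $\omega$ is admissible because $\zeta_\sigma$ is smooth, nonincreasing and
at least $1$. Since $\omega'(t)^m=\zeta_\sigma(t)$, inequality~\eqref{eq:key} would force
$L^m\le C_0$. So~\eqref{eq:good} holds with $L=\max(L_0,2C_0^{1/m})$, and this
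is~\eqref{eq:modulus}.

For $s\le1$ we have $\omega(s)=s$ if $\sigma<1$, and $\omega(s)=s^\theta/\theta$ with
$\theta=(m-\sigma+1)/m$ if $\sigma>1$. If $\sigma=1$, the substitution $r=s\rho$ and the
bound $\zeta_1(s\rho)\le\zeta_1(s)\zeta_1(\rho)$ give $\omega(s)\le Cs(1+|\log s|)^{1/m}$.
As $\omega$ is constant on $[1,\infty)$, assertions (i)--(iii) follow.
\end{proof}

\section{Proof of Lipschitz regularity -- Theorem~\ref{thm:lip}}\label{sec:lip}

The case $\sigma<1$ is Theorem~\ref{thm:holder}(i), so let $\sigma\ge1$. This time we keep
the second term on the left of~\eqref{eq:key}. Put $\alpha=1/(N+1)$ and
\[
\omega(s)=2s-\frac{s^{1+\alpha}}{1+\alpha}\quad(0\le s\le1),\qquad
\omega(s)=\omega(1)\quad(s\ge1).
\]
This function is admissible, and $\omega'\le2$. It suffices to exclude~\eqref{eq:key} for
one $L\ge L_0$ depending only on the data and $\osc(u)$, since~\eqref{eq:good} then gives
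the Lipschitz constant $2ML$.

\begin{lemma}[The gain on a cone]\label{lem:cone}
If $0<t=|a|\le1/2$ and $\eta=\alpha t^\alpha/24$, then $g_a(z)\le-4\eta|z|^2/t$ for all
$z\in\mathcal C^\eta_{t/2}(a)$.
\end{lemma}

\begin{proof}
The cone is symmetric, so it is enough to bound $G_a$. With
$f(h)=|h|^{1+\alpha}/(1+\alpha)$, we have for $|z|<t/2$
\[
G_a(z)=2\bigl(|a+z|-t-\hat a\cdot z\bigr)-\bigl(f(a+z)-f(a)-Df(a)\cdot z\bigr).
\]
On the cone, the first bracket satisfies
\[
|a+z|-t-\hat a\cdot z=\frac{|z|^2-(\hat a\cdot z)^2}{|a+z|+t+\hat a\cdot z}
\le\frac{2\eta|z|^2}{t}.
\]
For $h$ on the segment from $a$ to $a+z$ we have $0<|h|\le3t/2$, so
\[
D^2f(h)=|h|^{\alpha-1}\bigl(I-(1-\alpha)\,\hat h\otimes\hat h\bigr)
\ge\tfrac23\,\alpha\,t^{\alpha-1}I .
\]
The second bracket is therefore at least $\frac13\alpha t^{\alpha-1}|z|^2=8\eta|z|^2/t$,
and the lemma follows.
\end{proof}

Suppose that~\eqref{eq:key} holds. Since $t<M/L$, we have $\eta<\widehat\eta$ when $L$ is
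large. Lemma~\ref{lem:cone} and (L4) then give
\[
\int_{\R^N}g_a^-\,d\nu_{\bar x}
\ge\frac{4\eta}{t}\,c_\nu\,\eta^{\frac{N-1}2}\Bigl(\frac t2\Bigr)^{2-\sigma}
=c\,t^{1-\sigma+\alpha\frac{N+1}2}=c\,t^{\frac32-\sigma}.
\]
For $\sigma\ge1$, the right side of~\eqref{eq:key} is at most
$2C_0\,t^{2-\sigma}(1+|\log t|)$. Hence
\[
c\le2C_0\,t^{1/2}\,(1+|\log t|),\qquad 0<t<M/L .
\]
This is impossible once $L$ is large in terms of the data and $\osc(u)$, which proves
Theorem~\ref{thm:lip}.\hfill$\Box$

\end{document}
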